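\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\def\ML{\mathcal{ML}}
\def\PML{\mathbb P\mathcal{ML}}
\def\Mod{\mathrm{Mod}}
\def\SL{\mathrm{SL}}
\def\Z{\mathbb Z}
\def\R{\mathbb R}

\begin{document}

\title{\textbf{Limit sets of surface groups in the mapping class group}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the mapping class group of every closed surface of genus at least two, we construct a closed surface subgroup whose limit set is connected but not locally connected. Its zero locus is not locally connected either. In genus at least three we construct a closed surface subgroup whose limit set is disconnected. On the other hand, we show that the zero locus of the limit set of a one--ended group is always connected.
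\end{abstract}

\section{Introduction}

McCarthy and Papadopoulos \cite{MP} associated to a subgroup $G$ of the mapping class group $\Mod(S)$ a limit set $\Lambda_G$ in Thurston's sphere $\PML(S)$, modeled on the limit set of a Kleinian group. The basic facts about the topology of Kleinian limit sets are the following. The first is classical, see \cite{AM}, and the second is a theorem of Mj \cite{Mj1,Mj2}.

\begin{theorem}\label{kleinian}
Let $\Gamma$ be a finitely generated nonelementary Kleinian group. If $\Gamma$ is one--ended, then $\Lambda_\Gamma$ is connected. If $\Lambda_\Gamma$ is connected, then it is locally connected.
\end{theorem}

In their survey \cite{KLsurvey}, written while the second assertion was still a conjecture, Kent and Leininger raised the question of its counterpart in $\Mod(S)$. They showed that the usual route to local connectivity, a Cannon--Thurston map, is unavailable for the point--pushing subgroup. The limit set of that subgroup is the whole sphere, so this did not decide the question. For a convex cocompact group the limit set is the Gromov boundary \cite{FMcc}, and both assertions hold.

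We show that the answer is negative, already for surface groups. Throughout, a \emph{surface subgroup} is one isomorphic to the fundamental group of a closed orientable surface of genus at least two, and $Z\Lambda_G$ is the zero locus of $\Lambda_G$.

\begin{theorem}\label{notlc}
Let $S$ be closed of genus at least two. There is a nonelementary surface subgroup $G<\Mod(S)$ such that $\Lambda_G$ and $Z\Lambda_G$ are connected, and neither is locally connected.
\end{theorem}

The first assertion of Theorem \ref{kleinian} fails as well.

\begin{theorem}\label{disconnected}
Let $S$ be closed of genus at least three. There is a nonelementary surface subgroup $G<\Mod(S)$ such that $\Lambda_G$ is disconnected.
\end{theorem}

In \cite{KLconv}, Kent and Leininger found that a Kleinian theorem which is false for $\Lambda_G$ may become true for $Z\Lambda_G$. Theorem \ref{notlc} says that this repair does not work for local connectivity. It does work for connectivity.

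\begin{theorem}\label{zeroconnected}
If $G<\Mod(S)$ is finitely generated, nonelementary and one--ended, then $Z\Lambda_G$ is connected.
\end{theorem}

Our method comes from \cite{KLconv}. There, a mapping class that is pseudo-Anosov on the complement of a curve is used to create large subsurface projections. The twisting about the curve is then kept bounded, so that limiting laminations put no weight on it, and this is what makes the limit set a copy of the Gromov boundary. We create large projections in the same way, but we use a multicurve and let the twisting be unbounded. The weights that appear in the limit then record the intersection numbers of the lamination being twisted. If these weights vary, local connectivity fails. If they are incompatible on the two sides of an amalgam, the limit set falls apart. To locate laminations we use a version of the balance point of \cite{MM1,KLconv}, with a Teichm\"uller disk in place of a geodesic.

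\subsection{Outline of the paper}

Section \ref{zerosection} contains the proof of Theorem \ref{zeroconnected}. In Section \ref{balancesection} we study reducible mapping classes and balance laminations against a square--tiled surface. In Section \ref{groupsection} we glue Veech groups along their cusps and describe the limit set of the resulting surface group [Proposition \ref{structure}]. Theorems \ref{notlc} and \ref{disconnected} are proved in Section \ref{examplesection} by two choices of gluing.

\subsection{Notation and background}

The surface $S$ is closed and oriented, of genus $g\geq2$. We fix a hyperbolic metric on $S$ and write $\ell$ for the length function on $\ML(S)$, which we identify with the space of measured foliations. The intersection number is $i$, and $[\lambda]$ is the projective class of $\lambda$. We omit brackets when no confusion can arise. For $X\subset\PML(S)$, set
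\[
ZX=\big\{[\nu] \ \big|\ i(\nu,\lambda)=0 \text{ for some } [\lambda]\in X\big\}.
\]
This is compact if $X$ is. The set $Z\lambda$ is connected, since each of its points is joined to $[\lambda]$ by a segment in $Z\lambda$. If $\lambda$ is filling and uniquely ergodic, then $Z\lambda=\{[\lambda]\}$.

A subgroup $G$ is \emph{nonelementary} if it contains two pseudo-Anosov elements with no common fixed point. In that case $\Lambda_G$ is the closure of the set of attracting points of its pseudo-Anosov elements, and it lies in every nonempty closed $G$--invariant subset of $\PML(S)$ \cite{MP}.

\begin{remark}
The idea of making surface groups by gluing Veech groups along parabolic subgroups is due to Leininger and Reid \cite{LR}, and the groups of Theorem \ref{notlc} are of their type. The coarse geometry of such groups and of their extensions is studied in \cite{Udall,DDLRS}. We prove the combination theorem that we need directly, since its proof also locates the limit set. Balance points on Teichm\"uller disks were studied by Tang and Webb \cite{TW}. Mousley \cite{Mousley} found subgroups of $\Mod(S)$ with no boundary map to the hierarchical boundary.

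Our examples contain multitwists, so they say nothing about purely pseudo-Anosov groups. We do not know whether Theorem \ref{disconnected} holds in genus two.
\end{remark}

\section{Connectivity of the zero locus}\label{zerosection}

We begin with the positive result.

\begin{proof}[Proof of Theorem \ref{zeroconnected}]
Suppose that $Z\Lambda_G=P\sqcup Q$ with $P$ and $Q$ closed and nonempty. For $[\lambda]\in\Lambda_G$, the connected set $Z\lambda$ lies in $P$ or in $Q$. Hence both $P$ and $Q$ meet $\Lambda_G$, and by compactness there is $\epsilon>0$ with
\begin{equation}\label{gap}
i(\lambda,\nu)\geq\epsilon\,\ell(\lambda)\,\ell(\nu)\qquad\text{for } [\lambda]\in P\cap\Lambda_G,\ [\nu]\in Q\cap\Lambda_G.
\end{equation}

Let $\nu_+$ and $\nu_-$ be the invariant laminations of some pseudo-Anosov element of $G$. For $\gamma\in G$, let $\nu(\gamma)$ be the longer of $\gamma\nu_+$ and $\gamma\nu_-$, with ties broken arbitrarily. The sum of the lengths of $\nu_+$ and $\nu_-$ is a proper function on Teichm\"uller space \cite{Kerckhoff}. Therefore $\ell(\nu(\gamma))\to\infty$ as $\gamma$ leaves finite subsets of $G$.

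If $s$ belongs to a fixed finite generating set, then $i(\nu(\gamma),\nu(\gamma s))$ is bounded independently of $\gamma$. By \eqref{gap}, the points $[\nu(\gamma)]$ and $[\nu(\gamma s)]$ lie in the same one of $P$ and $Q$ for all but finitely many $\gamma$. As $G$ is one--ended, all but finitely many of the $[\nu(\gamma)]$ lie in one of the two sets, say $P$.

Now $Q\cap\Lambda_G$ is open in $\Lambda_G$, so it contains the attracting point of a pseudo-Anosov $\varphi\in G$. The points $[\nu(\varphi^k)]$ converge to this attracting point. Indeed, the only lamination not attracted to it is the repelling one, whose length tends to zero. This is a contradiction.
\end{proof}

\section{Balancing laminations}\label{balancesection}

\subsection{Reducible mapping classes}

Let $A=\{a_1,\ldots,a_k\}$ be a multicurve whose complement $Y$ is connected. Since $\chi(Y)\leq-2$, the surface $Y$ carries pseudo-Anosov maps. Let $\Delta_A\subset\PML(S)$ be the simplex spanned by $A$, and let $\Omega_A$ be the open set of laminations having positive intersection number with some $a_j$.

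Fix a multitwist $T=\prod T_{a_j}^{n_j}$ with all $n_j>0$, and define
\[
\rho(\lambda)=\sum_j n_j\, i(\lambda,a_j)\,a_j .
\]
The standard inequality $|\,i(T^m\lambda,c)-|m|\,i(\rho(\lambda),c)\,|\leq i(\lambda,c)$, see \cite[Proposition 3.4]{primer}, shows that
\begin{equation}\label{twistlimit}
T^m\lambda/|m|\to\rho(\lambda)\quad\text{as } |m|\to\infty,
\end{equation}
uniformly on compact subsets of $\ML(S)$.

Call a set $K\subset\Omega_A$ \emph{cocompact} if $K=\langle T\rangle K_0$ for some compact $K_0\subset\Omega_A$. By \eqref{twistlimit}, such a set is closed in $\Omega_A$, and its closure in $\PML(S)$ is
\begin{equation}\label{closure}
\overline K=K\sqcup\big\{[\rho(\lambda)]\ \big|\ [\lambda]\in K\big\}\subset K\cup\Delta_A .
\end{equation}
A closed $T$--invariant subset of a cocompact set is cocompact.

Let $h$ be a mapping class that is the identity near $A$ and pseudo-Anosov on $Y$, with attracting and repelling laminations $\mu_+$ and $\mu_-$. It commutes with $T$. We may choose $h$ so that $[\mu_+]$ and $[\mu_-]$ lie in any two given open subsets of $\PML(Y)$. To do so, pick curves $c_+$ and $c_-$ in these sets that together fill $Y$, and take $T_{c_+}^jT_{c_-}^{-j}$ for large $j$ \cite{Thurston}.

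\begin{lemma}\label{reducible}
Let $K,K'\subset\Omega_A$ be cocompact.
\begin{enumerate}
\item For all large $N$, we have $i(\lambda,\nu)>0$ whenever $[\lambda]\in K$ and $[\nu]\in h^NK'$.
\item Any neighborhood of the simplex spanned by $A$ and $\mu_+$ contains $h^NK'$ for all large $N$.
\item If $[\lambda]\in\Omega_A$, then $[h^N\lambda]\to[\mu_+]$ as $N\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $[\lambda]\in\Omega_A$, let $\pi_Y(\lambda)$ be the set of isotopy classes of compact arcs in which the leaves of $\lambda$ meet $Y$. This is a nonempty simplex in the arc complex of $Y$, and $\pi_Y(T\lambda)=\pi_Y(\lambda)$. Suppose $\lambda_m\to\lambda$. Every Hausdorff limit of the supports of the $\lambda_m$ contains the support of $\lambda$, so $\pi_Y(\lambda_m)$ meets $\pi_Y(\lambda)$ for large $m$. It follows that $\pi_Y(K)$ and $\pi_Y(K')$ are bounded.

The map $h$ has positive translation length on the curve complex of $Y$ \cite{MM1}, and hence on the arc complex. So $\pi_Y(K)$ is far from $\pi_Y(h^NK')$ when $N$ is large. Laminations with intersection number zero have disjoint arcs, and (1) follows.

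For (2), write $K'=\langle T\rangle K_0$ and consider a sequence $\nu_m=h^{N_m}T^{k_m}\lambda_m$ with $[\lambda_m]\in K_0$, $\ell(\lambda_m)=1$ and $N_m\to\infty$. If $\kappa>1$ is the dilatation of $h$, then
\[
i(\nu_m,a_j)=i(\lambda_m,a_j)\quad\text{and}\quad i(\nu_m,\mu_\pm)=\kappa^{\mp N_m}\,i(\lambda_m,\mu_\pm).
\]
Since $\mu_-$ fills $Y$, the function $i(\,\cdot\,,\mu_-)$ is positive on $\Omega_A$. Thus $\ell(\nu_m)\to\infty$, and every accumulation point of $[\nu_m]$ has intersection number zero with $A$ and with $\mu_+$. As $\mu_+$ fills $Y$ and is uniquely ergodic, such a point lies in the simplex spanned by $A$ and $\mu_+$.

Part (3) is a special case of Ivanov's description of the iterates of a reducible mapping class \cite[Appendix]{Ivanov}. It applies because $i(\lambda,\mu_-)>0$.
\end{proof}

\subsection{Square--tiled surfaces}

In this paper an \emph{origami} is a translation structure $q$ on $S$, tiled by unit squares and having exactly one singular point. Only finitely many origamis will be needed, up to $\Mod(S)$. We fix an upper bound $M$ for their numbers of squares and set $n=3\cdot M!$.

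For $0\neq u\in\R^2$, let $F_u$ be the foliation of $q$ parallel to $u$, with transverse measure $|u\wedge\,\cdot\,|$. The classes $[F_u]$ form a circle $C(q)\subset\PML(S)$ parametrized by $\mathbb{RP}^1$. If the direction of $u$ is irrational, then $F_u$ is filling and uniquely ergodic \cite{Veech}.

If $u\in\Z^2$ is primitive, then $q$ decomposes into cylinders parallel to $u$. Their cores form a multicurve $A(q,u)$. Its complement is connected, because it retracts onto a graph of saddle connections with a single vertex. Use an element of $\SL_2(\Z)$ to make $u$ horizontal. The cylinder with core $a$ then has an integer height $t_a$ and an integer circumference $c_a$, both at most $M$, and $F_u=\sum t_a\,a$. Set
\[
T(q,u)=\prod_{a\in A(q,u)}T_a^{\,n t_a/c_a}.
\]
This multitwist is affine, and its derivative is a shear by $\pm n$ along $u$.

Let $V(q)$ be the group of affine automorphisms of $q$ that act trivially on $H_1(S;\Z/3)$ and have derivative in $\SL_2(\Z)$ congruent to the identity modulo $n$. It is torsion--free, and the derivative identifies it with a subgroup of finite index in $\SL_2(\Z)$ \cite{GJ}. Its limit set is therefore $C(q)$. The cusps of $\mathbb H^2/V(q)$ correspond to the orbits of rational directions, and there are at least two of them. The stabilizer of the direction of $u$ is generated by $T(q,u)$.

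For $\lambda\in\ML(S)$, define $f_\lambda(u)=i(\lambda,F_u)$ and $f_\lambda(0)=0$. If $\lambda$ is a curve whose flat geodesic consists of segments with holonomies $\sigma_j$, then $f_\lambda(u)=\sum|u\wedge\sigma_j|$. By continuity, $f_\lambda$ is a seminorm on $\R^2$ for every $\lambda$. If $\lambda\neq0$, its kernel has dimension at most one, because any two of the foliations $F_u$ bind $S$.

Let $u\in\Z^2$ be primitive. We say that $\lambda$ is \emph{balanced at $u$} if
\[
f_\lambda(u)<f_\lambda(w)\quad\text{for every } w\in\Z^2 \text{ not parallel to } u.
\]
Roughly, this means that $\lambda$ is shortest on the Teichm\"uller disk of $q$ somewhere in the horoball at $u$. A lamination outside $\Omega_{A(q,u)}$ is balanced at $u$. Define $K(q,u)$ to be the closure in $\Omega_{A(q,u)}$ of the set of laminations that are \emph{not} balanced at $u$. These sets are permuted by $V(q)$.

\begin{lemma}\label{balance}
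Let $u,u'\in\Z^2$ be primitive and not parallel.
\begin{enumerate}
\item $K(q,u)\cup K(q,u')=\PML(S)$.
\item $K(q,u)$ contains $C(q)-\{[F_u]\}$ and every component of $A(q,u')$.
\item $K(q,u)$ is cocompact with respect to $T(q,u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
No lamination is balanced at both $u$ and $u'$, which gives (1). For each lamination $\lambda$ listed in (2), we have $f_\lambda(u)>0$, while $f_\lambda$ takes arbitrarily small values on integer vectors not parallel to $u$. So $\lambda$ is not balanced at $u$.

For (3), extend $u$ to a basis $u,w_0$ of $\Z^2$. Suppose that $f_\lambda(w)\leq f_\lambda(u)$, where $w=ru+sw_0$ with $r,s\in\Z$ and $s\neq0$. Choose $k\in\Z$ with $|r/s-kn|\leq n/2$. Then
\[
f_\lambda(w_0+knu)\leq \frac{f_\lambda(w)}{|s|}+\frac n2f_\lambda(u)\leq\Big(1+\frac n2\Big)f_\lambda(u).
\]
So a power of $T(q,u)$ carries $[\lambda]$ into the set $\{[\nu] \mid f_\nu(w_0)\leq(1+n/2)f_\nu(u)\}$. This set is compact and lies in $\Omega_{A(q,u)}$.
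\end{proof}

\section{The groups and their limit sets}\label{groupsection}

A \emph{gluing} consists of a finite connected graph together with the following data.
\begin{itemize}
\item An origami $q_v$ for each vertex $v$.
\item A bijection between the half--edges at $v$ and the cusps of $V(q_v)$, and a primitive vector representing each cusp.
\item For each edge $\varepsilon$, running from $v$ to $v'$ with vectors $u$ and $u'$, a mapping class $g_\varepsilon$ such that $g_\varepsilon\,T(q_{v'},u')\,g_\varepsilon^{-1}=T(q_v,u)$.
\end{itemize}
This defines a graph of groups, with vertex groups $V(q_v)$ and infinite cyclic edge groups. Its fundamental group $G$ is that of the closed surface obtained by truncating the cusps of the surfaces $\mathbb H^2/V(q_v)$ and gluing along the edges. Our graphs will be bipartite, so this surface is orientable. Sending the letter $\varepsilon$ to $g_\varepsilon$ defines a homomorphism $G\to\Mod(S)$; see \cite[I.5]{Serre}.

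A vertex $x$ of the Bass--Serre tree is a coset $wV(q_v)$, where $w$ is a word lying over a path from the base vertex to $v$. We attach to $x$ the origami $q_x=wq_v$ and the circle $C_x=C(q_x)$. The origami is determined up to an element of $V(q_x)$, and the stabilizer of $x$ maps isomorphically to $V(q_x)$.

The edges at $x$ correspond to the rational directions of $q_x$. If $e$ is the edge with direction $u$, we write
\[
K(x,e)=K(q_x,u)\quad\text{and}\quad p(x,e)=[F_u]\in C_x .
\]
The two ends of $e$ determine the same multitwist $T_e$. Hence they determine the same multicurve $A_e$, simplex $\Delta_e$, open set $\Omega_e$ and map $\rho_e$. They need not determine the same point $p(x,e)\in\Delta_e$.

We call the gluing \emph{separated} if, for every edge $e=xy$ of the tree,
\[
i(\lambda,\nu)>0\quad\text{for all } [\lambda]\in K(x,e),\ [\nu]\in K(y,e).
\]
In particular, $K(x,e)$ and $K(y,e)$ are then disjoint.

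Any gluing can be made separated. For each edge $\varepsilon$ as above, choose $h_\varepsilon$ to be the identity near $A(q_v,u)$ and pseudo-Anosov on its complement, and replace $g_\varepsilon$ by $h_\varepsilon^Ng_\varepsilon$. The two sets at a suitable lift of $\varepsilon$ become $K(q_v,u)$ and $h_\varepsilon^Ng_\varepsilon K(q_{v'},u')$. There are finitely many orbits of edges, so by Lemmas \ref{balance}(3) and \ref{reducible}(1), \emph{the new gluing is separated for all large $N$.}

Let $e=xy$ be an edge of the tree. Let $\Lambda(x,e)$ be the closure of the union of the circles $C_z$, where $z$ runs over the vertices on the same side of $e$ as $x$. Divide this set into
\[
L(x,e)=\Lambda(x,e)\cap\Omega_e\quad\text{and}\quad R(x,e)=\Lambda(x,e)-\Omega_e .
\]

\begin{proposition}\label{structure}
For a separated gluing, the homomorphism $G\to\Mod(S)$ is injective, and $\Lambda_G$ is the closure of $\bigcup_xC_x$. For every edge $e=xy$ we have
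\[
L(x,e)\subset K(x,e)\quad\text{and}\quad R(x,e)=\big\{[\rho_e(\lambda)]\ \big|\ [\lambda]\in L(x,e)\big\}\subset\Delta_e .
\]
\end{proposition}

\begin{proof}
We claim that if $z$ is on the same side of $e$ as $x$, then
\begin{equation}\label{side}
C_z\subset K(x,e)\cup\{p(x,e)\}.
\end{equation}
We argue by induction on the distance from $x$ to $z$. For $z=x$ this is Lemma \ref{balance}(2). Otherwise, let $e'=xx'$ be the first edge on the path to $z$. By induction $C_z\subset K(x',e')\cup\{p(x',e')\}$. This set is disjoint from $K(x,e')$, since the gluing is separated and $p(x',e')\notin\Omega_{e'}$. Lemma \ref{balance}(1) now gives $C_z\subset K(x,e)$.

By \eqref{side}, the circles of two distinct vertices share at most one point. An element of the kernel of $G\to\Mod(S)$ preserves each circle, so it fixes every vertex. The homomorphism is injective on vertex stabilizers, so the kernel is trivial.

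The closure of $\bigcup C_x$ is closed and invariant, so it contains $\Lambda_G$. The reverse inclusion holds because $C_x$ is the limit set of the subgroup $V(q_x)$.

Since $K(x,e)$ is closed in $\Omega_e$, the inclusion \eqref{side} shows that $L(x,e)\subset K(x,e)$. The set $L(x,e)$ is $T_e$--invariant and closed in $\Omega_e$, so it is cocompact. It is dense in $\Lambda(x,e)$, because $p(x,e)$ is a limit of other points of $C_x$. The formula for $R(x,e)$ is then \eqref{closure}.
\end{proof}

Assume from now on that the gluing is separated. Fix a vertex $x$. For each edge $e=xy$, define the \emph{branch} at $e$ to be the compact set
\[
B_e=\Lambda(y,e)\cup R(x,e)=L(y,e)\cup(\Lambda_G\cap\Delta_e).
\]
It contains $p(x,e)$ and is disjoint from $K(x,e)$. The next lemma will be applied both to the branches and to their zero loci.

\begin{lemma}\label{branches}
For each edge $e$ at $x$, let $E_e$ be a compact set containing $p(x,e)$ and disjoint from $K(x,e)$. Let $X$ be the closure of $C_x\cup\bigcup E_e$, and suppose that $X-\Omega_e\subset E_e$ for every $e$. Then the $E_e$ are pairwise disjoint, $X=C_x\cup\bigcup E_e$, and every connected subset of $X-C_x$ lies in a single $E_e$.
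\end{lemma}

\begin{proof}
If $e'\neq e$, then $E_{e'}\subset K(x,e)$ by Lemma \ref{balance}(1). So the $E_e$ are pairwise disjoint. By Lemma \ref{balance}(2), they contain none of the irrational points of $C_x$. We may therefore define
\[
r\colon C_x\cup\bigcup E_e\to\mathbb{RP}^1
\]
by sending each point of $C_x$ to its direction and each $E_e$ to the direction of $e$.

We show that the graph of $r$ is closed in $\PML(S)\times\mathbb{RP}^1$. Suppose that $\lambda_m\to\lambda$, with $\ell(\lambda_m)=1$, and that $\theta_m=r(\lambda_m)\to\theta$. The fibers of $r$ are compact, so we may assume that the $\theta_m$ are distinct.

If $\theta_m$ is irrational, then $f_{\lambda_m}$ vanishes in the direction $\theta_m$. If $\theta_m$ is spanned by a primitive vector $u_m$, then $\lambda_m$ is balanced at $u_m$. In that case
\[
f_{\lambda_m}(u_m)\leq\max\{f_{\lambda_m}(1,0),\,f_{\lambda_m}(0,1)\},
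\]
which is bounded, while $|u_m|\to\infty$. It follows that $f_\lambda$ vanishes in the direction $\theta$.

If $\theta$ is irrational, unique ergodicity shows that $[\lambda]$ is the point of $C_x$ with direction $\theta$. If $\theta$ is the direction of an edge $e$, then $[\lambda]\in X-\Omega_e\subset E_e$. In both cases $r(\lambda)=\theta$.

Thus the domain of $r$ is closed, so it equals $X$, and $r$ is continuous. A connected subset of $X-C_x$ has as its image a connected set of rational directions. The image is therefore a single point.
\end{proof}

In particular, taking $E_e=B_e$ gives
\begin{equation}\label{decomposition}
\Lambda_G=C_x\cup\bigcup_eB_e .
\end{equation}

\section{Examples}\label{examplesection}

We use two origamis of genus $g$.

The \emph{staircase} is made by stacking squares of sides $g,g-1,\ldots,1$, in this order from the bottom, with their left sides aligned. The left and right sides of each square are identified. Each exposed top segment is identified with the segment of the bottom edge directly below it.

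The \emph{crown} is made from a square of side $g$ by attaching $g-1$ unit squares to its top edge, over the intervals $[j-1,j]$ for $1\leq j\leq g-1$. Again each of these $g$ squares has its own left and right sides identified, and each exposed top segment is identified with the segment of the bottom edge directly below it.

In both cases we have a disk with $2g$ pairs of sides, and all of its vertices are identified. So each surface has genus $g$ and one singular point. Each has $g$ horizontal cylinders, all of modulus one.

\subsection{A limit set that is not locally connected}\label{lcsection}

Let $q$ be the staircase. Let $a_1,\ldots,a_g$ be its horizontal cores, numbered from the bottom, and let $A'$ be its vertical multicurve. The core $a'$ of the leftmost vertical cylinder meets each $a_j$ once, and it is the only component of $A'$ that meets $a_g$.

Let $c$ be the boundary of a regular neighborhood of $a_g\cup a'$. This is an essential separating curve disjoint from $A'$, so it is not peripheral in $S-A'$. Clearly $i(c,a_g)=0$. We also have $i(c,a_1)>0$. Otherwise $a_1$ would lie in the one--holed torus bounded by $c$ and, being disjoint from $a_g$, would be isotopic to $a_g$.

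Let $\rho$ be the map associated with the horizontal multitwist, and let $p$ be the class of the horizontal foliation. The lamination $\rho(c)$ is nonzero and has no weight on $a_g$, so $[\rho(c)]\neq p$.

Now \emph{double} $V(q)$. That is, take two vertices, both labeled $q$, and one edge $\varepsilon$ for each cusp, with the same vector at both ends and with $g_\varepsilon=h_\varepsilon^N$. Represent the cusp of the vertical direction by $(0,1)$. Choose the corresponding $h_\varepsilon$ with its attracting lamination $\mu_+$ so close to $c$ that $\rho(\mu_+)\neq0$ and $[\rho(\mu_+)]\neq p$. The other $h_\varepsilon$ are arbitrary.

Let $x$ be the base vertex of the tree, so that $q_x=q$. Let $e$ and $e'=xx'$ be its horizontal and vertical edges. The circle $C_{x'}$ is the image of $C_x$ under the $N$th power of the map just chosen. By Lemma \ref{reducible}(3), we may take $N$ so large that the gluing is separated and there is a lamination $\lambda_0$ with
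\begin{equation}\label{lambdazero}
[\lambda_0]\in C_{x'}\quad\text{and}\quad[\rho_e(\lambda_0)]\neq p(x,e).
\end{equation}

Each $h_\varepsilon$ fixes the components of its multicurve. So for every edge of the tree, the cylinder with a given core has the same height and area in the origamis at the two ends. In particular, the two ends determine the same point of the simplex.

We need one more fact in order to deal with the zero locus.

\begin{lemma}\label{fullsupport}
In this example, for every edge $d$ of the tree, each point of $\Lambda_G\cap\Delta_d$ has positive weight on every component of $A_d$.
\end{lemma}

\begin{proof}
Suppose not. Consider all edges $d$ and points $[\nu]\in\Lambda_G\cap\Delta_d$ for which the set $D\subset A_d$ of curves of weight zero is nonempty. The total area of the cylinders of $D$ is an integer at most $M$. Choose $d$ and $\nu$ to maximize it.

By Proposition \ref{structure}, there is an end $z$ of $d$ and a point $[\lambda]\in L(z,d)$ with $[\nu]=[\rho_d(\lambda)]$. Then $i(\lambda,a)=0$ for all $a\in D$. Each point of $C_z\cap\Omega_d$ crosses every component of $A_d$, so $[\lambda]\notin C_z$. By \eqref{decomposition} at the vertex $z$, the point $[\lambda]$ lies in the branch at some edge $d'=zz'$ other than $d$.

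The curves of $D$ lie in $K(z,d')$ by Lemma \ref{balance}(2). Since the gluing is separated, $[\lambda]\notin K(z',d')$. Hence $[\lambda]\in\Lambda_G\cap\Delta_{d'}$, and $\lambda$ has weight zero on the set $D'$ of components of $A_{d'}$ that cross a curve of $D$.

In $q_z$, the closed cylinders of $D'$ cover those of $D$. The union of the closed cylinders of $D$ is a proper subset of $S$, since $\nu\neq0$. Its boundary is parallel to the direction of $d$, so it is not a union of cylinders in the direction of $d'$. Thus $D'$ has larger area than $D$, contradicting our choice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{notlc}]
By Proposition \ref{structure}, the group $G$ just constructed is a surface subgroup of $\Mod(S)$. The circles of adjacent vertices meet, so $\bigcup C_z$ is connected, and so is its closure $\Lambda_G$. The set $Z\Lambda_G$ is connected by Theorem \ref{zeroconnected}.

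Lemma \ref{branches} applies to $X=\Lambda_G$ with $E_d=B_d$. We check that it also applies to $X=Z\Lambda_G$ with $E_d=ZB_d$. Let $d=xy$ be an edge at $x$.

The zero locus of $L(y,d)$ misses $K(x,d)$, because the gluing is separated. By Lemma \ref{fullsupport}, the zero locus of $\Lambda_G\cap\Delta_d$ is exactly $\PML(S)-\Omega_d$. So $ZB_d$ misses $K(x,d)$ and contains $\PML(S)-\Omega_d$. Finally, an irrational point of $C_x$ is its own zero locus, so \eqref{decomposition} gives $Z\Lambda_G=C_x\cup\bigcup ZB_d$.

Let $X$ be either of the two sets, and let $w=[\rho_e(\lambda_0)]$, with $\lambda_0$ as in \eqref{lambdazero}. Then $w\in R(x,e)\subset E_e$. The only point of $C_x$ in $\Delta_e$ is $p(x,e)$, so $w\notin C_x$.

By \eqref{twistlimit}, the points $[T_e^k\lambda_0]$ converge to $w$. They lie in the branches at the edges $T_e^ke'\neq e$, so none of them lies in $E_e$. By Lemma \ref{branches}, a connected subset of $X-C_x$ containing $w$ lies in $E_e$, and so it is not a neighborhood of $w$ in $X$. Since $X-C_x$ is an open neighborhood of $w$, the space $X$ is not locally connected at $w$.
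\end{proof}

\begin{corollary}
For this group there is no continuous $G$--equivariant map from the circle $\partial G$ to $\PML(S)$.
\end{corollary}

\begin{proof}
The fixed points in $\partial G$ of the pseudo-Anosov elements of $G$ are dense, and such a map would send them into $\Lambda_G$. Its image would then be a closed invariant subset of $\Lambda_G$, and so would equal $\Lambda_G$. But a continuous image of a circle in a metric space is locally connected.
\end{proof}

\subsection{Controlling the weights}

To disconnect the limit set we must keep $R(x,e)$ small. This takes a more careful choice of the maps $h_\varepsilon$.

Let $q$ be an origami and let $u\in\Z^2$ be primitive. Write
\[
m_u(\lambda)=\big(i(\lambda,a)\big)_{a\in A(q,u)}
\]
and give these vectors the $\ell^1$ norm. Let $P(q,u)$ be the closed convex cone spanned by the vectors $m_u(a')$, where $a'$ runs over the cylinder cores of $q$ in all other rational directions. For $w$ not parallel to $u$, the vector $m_u(F_w)$ is proportional to $(c_a)_a$. Taking $w$ rational shows that this vector lies in $P(q,u)$.

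Call $\lambda$ \emph{$\eta$--close at $u$} if $m_u(\lambda)$ is nonzero and lies within $\eta\|m_u(\lambda)\|$ of $P(q,u)$.

\begin{lemma}\label{goodcurve}
Let $u'\in\Z^2$ be primitive. There is an essential nonperipheral curve $c(q,u')$ in $S-A(q,u')$ such that $m_u(c(q,u'))\in P(q,u)$ for every primitive $u$ not parallel to $u'$.
\end{lemma}

\begin{proof}
View $Y=S-A(q,u')$ as a thickening of the graph of saddle connections parallel to $u'$. This graph cuts a disk about the singular point into $4g-2$ sectors of angle $\pi$, and each sector meets one boundary component of $Y$. There are at least two boundary components and at least six sectors. So we can find two nonadjacent sectors belonging to different boundary components $\beta$ and $\beta'$.

Join $\beta$ to $\beta'$ by an arc that crosses the disk from one of these sectors to the other. Let $c$ be the band sum of $\beta$ and $\beta'$ along this arc. It cuts a pair of pants off $Y$. As $\chi(Y)\leq-2$, it is essential and nonperipheral.

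The curve $c$ is homotopic to the edge path that runs once around $\beta$ and then once around $\beta'$. This path does not backtrack, because the two sectors are not adjacent. Distinct prongs make an angle of at least $\pi$ on both sides, so the path is a flat geodesic. The intersection number of such a geodesic with a transverse cylinder core is its number of crossings. Therefore
\[
m_u(c)=m_u(\beta)+m_u(\beta').
\]
Since $\beta$ and $\beta'$ are isotopic to cores in the direction $u'$, this vector lies in $P(q,u)$.
\end{proof}

\begin{lemma}\label{close}
Given $u'$ and $\eta>0$, the simplex spanned by $A(q,u')$ and $c(q,u')$ has an open neighborhood $U$ with the following property. If $D\subset U$ is invariant under $T(q,u')$, then every point of $D$ is $\eta$--close at every primitive $u$ not parallel to $u'$.
\end{lemma}

\begin{proof}
Extend $u'$ to a basis $u',w_0$ of $\Z^2$ and write $u=ru'+sw_0$. We may take $s>0$. The affine map $T(q,u')$ preserves $D$ and permutes the cones $P(q,u)$, so we may also assume that $0\leq r/s<n$.

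Each $a\in A(q,u)$ has flat length at most $M|u|$, and $|u|/s$ is bounded. So the weighted curves $a/s$, for all such $u$ and $a$, lie in a compact subset of $\ML(S)$. By continuity of $i$, the maps $m_u/s$ are uniformly equicontinuous on the laminations of length one.

Now let $\nu$ be a lamination of length one in the simplex. By Lemma \ref{goodcurve} we have $m_u(\nu)\in P(q,u)$. Since $f_\nu(u')=0$,
\[
M\,\|m_u(\nu)\|\geq f_\nu(u)=s\,f_\nu(w_0),
\]
and $f_\nu(w_0)$ has a positive lower bound on the simplex. So the vectors $m_u(\nu)/s$ lie in $P(q,u)$ and are bounded away from zero. The lemma follows from equicontinuity.
\end{proof}

\subsection{A disconnected limit set}

\begin{proof}[Proof of Theorem \ref{disconnected}]
Let $q_1$ be the staircase, with horizontal cores $a_1,\ldots,a_g$ as before, and let $q_2$ be the crown. Each horizontal multicurve has $g$ components and connected complement. So we can mark $q_2$ in such a way that the core of its large square is $a_g$ and the cores of its unit squares are $a_1,\ldots,a_{g-1}$. All horizontal moduli equal one, so $q_1$ and $q_2$ have the same horizontal multitwist $T=\prod T_{a_j}^n$. Its map $\rho$ is $\rho(\lambda)=n\sum i(\lambda,a_j)\,a_j$.

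Let $P_1,P_2\subset\R^g_{\geq0}$ be the cones of $q_1$ and $q_2$ for the horizontal direction. Orient a nonhorizontal cylinder core upward. In the staircase, each of its crossings with $a_{j+1}$ comes immediately after a crossing with $a_j$. In the crown, each crossing with one of $a_1,\ldots,a_{g-1}$ comes immediately after a crossing with $a_g$. Therefore
\[
P_1\subset\{m_1\geq m_2\geq\cdots\geq m_g\}\quad\text{and}\quad P_2\subset\{m_g\geq m_1+\cdots+m_{g-1}\}.
\]
A vector in both cones satisfies $m_g\geq(g-1)m_g$. Since $g\geq3$, this forces $m_g=0$, and then the vector is zero. So $P_1\cap P_2=\{0\}$, and we may fix $\eta>0$ such that no unit vector lies within $\eta$ of both cones.

Take a graph with four vertices, $v_1,v_1'$ labeled $q_1$ and $v_2,v_2'$ labeled $q_2$. Join $v_1$ to $v_2$, and $v_1'$ to $v_2'$, along the horizontal cusps. Join $v_1$ to $v_1'$, and $v_2$ to $v_2'$, by one edge for each remaining cusp, with the same vector at both ends. This graph is connected and bipartite, and setting every $g_\varepsilon=1$ defines a gluing.

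Let $\varepsilon$ be an edge from $v$ to $v'$, with vectors $u$ and $u'$. Let $U$ and $U'$ be the neighborhoods that Lemma \ref{close} provides for $(q_v,u)$ and $(q_{v'},u')$. Choose $h_\varepsilon$ with $\mu_+$ close to $c(q_v,u)$ and $\mu_-$ close to $c(q_{v'},u')$. If they are close enough, the simplex spanned by $A(q_v,u)$ and $\mu_+$ lies in $U$, and the simplex spanned by $A(q_v,u)$ and $\mu_-$ lies in $U'$.

Now replace each $g_\varepsilon$ by $h_\varepsilon^N$. We apply Lemma \ref{reducible}(2) to $h_\varepsilon$ and to $h_\varepsilon^{-1}$. For large $N$, the gluing is separated and
\[
h_\varepsilon^NK(q_{v'},u')\subset U\quad\text{and}\quad h_\varepsilon^{-N}K(q_v,u)\subset U'
\]
for every $\varepsilon$. By Proposition \ref{structure}, the resulting group $G$ is a surface subgroup of $\Mod(S)$.

Let $x$ be any vertex of the tree and $e'=xx'$ any edge at $x$. The set $K(x',e')\cup\Delta_{e'}$ is $T_{e'}$--invariant and contains the branch $B_{e'}$. By the two inclusions above, it lies in the neighborhood from Lemma \ref{close}, transported to $q_x$. So every point of $B_{e'}$ is $\eta$--close, in $q_x$, at the direction of each other edge $e$ at $x$. The same is true of every point of $C_x\cap\Omega_e$. By \eqref{decomposition}, every point of $L(x,e)$ is therefore $\eta$--close at the direction of $e$.

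Finally, let $\varepsilon$ be the edge from $v_1$ to $v_2$, and let $e=xy$ be its lift with $q_x=q_1$ and $q_y=h_\varepsilon^Nq_2$. The map $h_\varepsilon$ fixes each $a_j$, so the horizontal cones of $q_x$ and $q_y$ are $P_1$ and $P_2$. Identify $\Delta_e$ with the set of unit vectors in $\R^g_{\geq0}$. By Proposition \ref{structure} and the formula for $\rho$, the set $R(x,e)$ lies within $\eta$ of $P_1$, and $R(y,e)$ lies within $\eta$ of $P_2$. So these two sets are disjoint.

The sets $L(x,e)$ and $L(y,e)$ are also disjoint, because the gluing is separated, and they do not meet $\Delta_e$. Hence
\[
\Lambda_G=\Lambda(x,e)\sqcup\Lambda(y,e)
\]
is the disjoint union of two nonempty closed sets.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} W. Abikoff and B. Maskit. Geometric decompositions of Kleinian groups. \emph{Amer. J. Math.} 99 (1977).

\bibitem{DDLRS} S. Dowdall, M. G. Durham, C. Leininger, J. Russell and A. Sisto. Hierarchically hyperbolic surface-by-surface groups. arXiv:2609.40240.

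\bibitem{primer} B. Farb and D. Margalit. \emph{A primer on mapping class groups}. Princeton University Press, 2012.

\bibitem{FMcc} B. Farb and L. Mosher. Convex cocompact subgroups of mapping class groups. \emph{Geom. Topol.} 6 (2002).

\bibitem{GJ} E. Gutkin and C. Judge. Affine mappings of translation surfaces: geometry and arithmetic. \emph{Duke Math. J.} 103 (2000).

\bibitem{Ivanov} N. V. Ivanov. \emph{Subgroups of Teichm\"uller modular groups}. Transl. Math. Monogr. 115, Amer. Math. Soc., 1992.

\bibitem{KLsurvey} R. P. Kent IV and C. J. Leininger. Subgroups of the mapping class group from the geometrical viewpoint. In \emph{In the tradition of Ahlfors--Bers, IV}, Contemp. Math. 432, 2007. arXiv:math/0702034.

\bibitem{KLconv} R. P. Kent IV and C. J. Leininger. Uniform convergence in the mapping class group. \emph{Ergodic Theory Dynam. Systems} 28 (2008).

\bibitem{Kerckhoff} S. P. Kerckhoff. Lines of minima in Teichm\"uller space. \emph{Duke Math. J.} 65 (1992).

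\bibitem{LR} C. J. Leininger and A. W. Reid. A combination theorem for Veech subgroups of the mapping class group. \emph{Geom. Funct. Anal.} 16 (2006).

\bibitem{MM1} H. A. Masur and Y. N. Minsky. Geometry of the complex of curves I: Hyperbolicity. \emph{Invent. Math.} 138 (1999).

\bibitem{MP} J. McCarthy and A. Papadopoulos. Dynamics on Thurston's sphere of projective measured foliations. \emph{Comment. Math. Helv.} 64 (1989).

\bibitem{Mj1} M. Mj. Cannon--Thurston maps for surface groups. \emph{Ann. of Math.} 179 (2014).

\bibitem{Mj2} M. Mj. Cannon--Thurston maps for Kleinian groups. \emph{Forum Math. Pi} 5 (2017).

\bibitem{Mousley} S. C. Mousley. Nonexistence of boundary maps for some hierarchically hyperbolic spaces. \emph{Algebr. Geom. Topol.} 18 (2018).

\bibitem{Serre} J.-P. Serre. \emph{Trees}. Springer, 1980.

\bibitem{TW} R. Tang and R. C. H. Webb. Shadows of Teichm\"uller discs in the curve graph. \emph{Int. Math. Res. Not.} (2018).

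\bibitem{Thurston} W. P. Thurston. On the geometry and dynamics of diffeomorphisms of surfaces. \emph{Bull. Amer. Math. Soc.} 19 (1988).

\bibitem{Udall} B. Udall. Combinations of parabolically geometrically finite groups and their geometry. Preprint, 2023.

\bibitem{Veech} W. A. Veech. Teichm\"uller curves in moduli space, Eisenstein series and an application to triangular billiards. \emph{Invent. Math.} 97 (1989).

\end{thebibliography}

\end{document}
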